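# Quantitative universality of the ac conductivity of strongly disordered polymer networks

Claude

*Autonomous unpublished manuscript*

The ac conductivity of a three-dimensional network of chains, coupled through random energy barriers, is proved to be *quantitatively* universal at low temperature. The distributions of the barriers and of the chain lengths only fix the units of conductivity, frequency and temperature. For equal chains (the random barrier model) with a smooth barrier density, the relative deviation from a single reference spectrum is $O(T\ln^2T)$ over the dc plateau and the onset of dispersion. Time-temperature superposition holds over an unbounded number of decades of the dc conductivity. The mean slope of the dispersive region tends to unity, so the common spectrum is not a fractional power law.

&nbsp;

Conducting polymers, ionic glasses and amorphous semiconductors show a dc plateau, followed above an onset frequency $\omega_0$ by a rise of the real conductivity $\sigma'$. The rise is usually fitted to Jonscher's law $\omega^n$ [1]. Papathanassiou, Sakellis and Grammatikakis [2] obtained a plateau, a frequency-dependent $n$ and a final saturation from an assumed distribution of conduction path lengths. They concluded that the universality is only qualitative. A stronger view comes from the random barrier model of Dyre and Schrøder [3]. Its simulated low-temperature spectra collapse onto one curve, which is well fitted by an effective-medium formula [4] and remains the standard reference [5, 6]. Three points have been left unsettled:

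(a) The independence of the spectrum from the barrier distribution rests on simulations and approximations [3–5]. To our knowledge it has no proof and no error bound.

(b) Critical path analysis [7], even where it has been made rigorous [8], establishes the leading exponential factor of the dc conductivity. A collapse of spectra needs control up to a factor tending to one, at every frequency.

(c) The length distribution determines the spectrum in Ref. [2], but is absent from the random barrier model.

In this Letter we treat a network with both kinds of disorder and prove the collapse. The idea is that only barriers within about $k_BT\ln(1/T)$ of the percolation energy matter, and every regular density is flat on that scale. The main difficulty is to show this uniformly down to zero frequency.

Each site $x$ of the cubic lattice carries a chain of $L_x\geq1$ monomers. Intra-chain transfer is taken to be fast, so a chain is an equipotential with capacitance proportional to $m_x=L_x/\langle L\rangle$. Each bond $e$ is an inter-chain contact with barrier $E_e\ge0$. Lengths and barriers are two independent families of independent, identically distributed variables, and $\langle L\rangle<\infty$.

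Let $p_c$ be the bond percolation threshold, and define $E_c$ by $P(E\le E_c)=p_c$. We assume that near $E_c$ the barriers have a density $\rho$ with
$$\rho(E_c)>0,\qquad|\rho(E)-\rho(E_c)|\le C|E-E_c|^\alpha,\qquad0<\alpha\le1 .$$
Elsewhere their distribution is arbitrary. With $\beta=1/k_BT$, put
$$g_e=e^{-\beta(E_e-E_c)},\qquad b=\beta/\rho(E_c).$$
The unit of conductance is thus that of a contact with barrier $E_c$. The unit of frequency is this conductance divided by the mean capacitance. Throughout, $b$ is large, and $c,C$ are positive constants that may change from line to line but do not depend on $b$ or on frequency.

In a unit field along the first axis, at Laplace frequency $z$, Kirchhoff's equations read [3]
$$H\psi+zm\varphi=0,\qquad\psi(x)=x_1+\varphi(x),\qquad H\psi(x)=\sum_yg_{xy}[\psi(x)-\psi(y)], \tag{1}$$
where $\varphi$ is a stationary, square-integrable random field. Let $V=\nabla\psi$ and $J=gV$ be the bond voltages and currents. The conductivity $\sigma(z)$ is the mean current in a bond along the field. We write $\sigma'(\omega)=\mathrm{Re}\,\sigma(i\omega)$ and $n=d\ln\sigma'/d\ln\omega$.

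Brackets denote disorder averages, summed over the three directions for bond quantities, and $\|f\|^2=\langle|f|^2\rangle$. Equation (1) gives $\langle gV\nabla\chi\rangle+z\langle m\varphi\chi\rangle=0$ for every stationary $\chi$. Taking for $\chi$ the complex conjugate of $\varphi$, or the solution $\tilde\varphi$ of a second network, we get
$$\sigma=\langle g|V|^2\rangle+z\langle m|\varphi|^2\rangle, \tag{2}$$
$$\sigma-\tilde\sigma=\langle(g-\tilde g)V\tilde V\rangle+z\langle(m-\tilde m)\varphi\tilde\varphi\rangle. \tag{3}$$
For real $z=s>0$, the solution minimizes the right side of Eq. (2) over stationary fields. Hence $\sigma(s)$ increases with $g$ and $m$, is concave in $s$, and obeys $d\sigma/ds=\langle m\varphi^2\rangle$. The spectral theorem for $m^{-1}H$ gives the standard representation
$$\sigma(z)=\sigma(0)+\int_0^\infty\frac{z}{z+\lambda}\,d\mu(\lambda) \tag{4}$$
with a finite positive measure $\mu$. It already implies a plateau, a saturation and $0\le n\le2$. It also gives
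$$\sigma'(\omega)\ge\sigma(0),\qquad|\sigma(i\omega)-\sigma(0)|\le\sqrt2\,[\sigma(s=\omega)-\sigma(0)]. \tag{5}$$

The *reference spectrum* $S_b(z)$ is the conductivity for $m=1$ and $g_e=e^{-b(u_e-p_c)}$, with $u_e$ uniform on $[0,1]$. Its slope is $n_b$, and its onset is defined by $S_b'(\omega_0)=2S_b(0)$. Put $\ell=\ln[b(1+\omega)]$.

**Theorem 1 (barriers).** *Let the chains be equal. For all $\omega\ge0$ such that $\epsilon=\ell^{1+\alpha}/b^\alpha\le c$,*
$$|\sigma(i\omega)-S_b(i\omega)|\le C\epsilon\,S_b'(\omega),\qquad|n-n_b|\le C\sqrt\epsilon. \tag{6}$$

**Theorem 2 (lengths).** *For any length distribution with finite mean and any fixed $A$, $\sigma(i\omega)/S_b(i\omega)\to1$ as $b\to\infty$, uniformly for $0\le\omega\le b^A$.*

**Theorem 3 (the reference spectrum).** *Both $S_b(0)$ and $\omega_0$ lie between $b^{-C}$ and $b^C$, and*
$$c\,\omega/b\le S_b'(\omega)\le b^C\omega\qquad(1\le\omega\le e^{\sqrt b}). \tag{7}$$
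*If $0\le\omega\le e^{\sqrt b}$ and $\ell|b_1-b|\le cb$, then*
$$|S_{b_1}(i\omega)-S_b(i\omega)|\le C\,\frac{1+\ell|b_1-b|}{b}\,S_b'(\omega). \tag{8}$$

The proofs begin with the geometry of the conduction paths. Let $B_k(x)$ be the cube of radius $k$ about $x$, let $B_k=B_k(0)$, and let $\partial B_k$ be its surface. We use one recent result, due to Feng [9, Theorem 1]: for critical bond percolation on $\mathbb Z^3$ there is $a\in(0,1)$ such that
$$\pi(k)\equiv P_{p_c}(0\leftrightarrow\partial B_k)\le Ck^{-a}\qquad(k\ge1). \tag{9}$$
The first two lemmas draw consequences from Eq. (9) by adapting known percolation arguments [10–13].

**Lemma 1.** *For small $\delta>0$,*
$$P_{p_c-\delta}(0\leftrightarrow\partial B_k)\le3e^{-c\delta k^a},\qquad P_{p_c+\delta}(B_k\not\leftrightarrow\infty)\le e^{-c\delta k^a}. \tag{10}$$
*For $p\ge p_c$, each face of $B_k$ has a site that is joined to the center inside $B_k$ with probability at least $ck^{-2}$. Any two sites of $B_k$ are joined inside $B_{2k}$ with probability at least $ck^{-12}$.*

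*Proof.* Let $q_p(j)$ be the probability of a connection from $0$ to graph distance $j$. Menshikov's inequality [10, Sec. 5.2] gives
$$q_{p_c-\delta}(k)\le\exp\Big[\delta-\delta k\Big/\sum_{j=0}^kq_{p_c}(j)\Big].$$
By Eq. (9) the sum is at most $Ck^{1-a}$, which proves the first bound.

For every finite set $W\ni0$ one has [11]
$$\sum_{xy}P_{p_c}(0\leftrightarrow x\text{ in }W)\ge1, \tag{11}$$
the sum running over bonds with $x\in W$, $y\notin W$. Let $W\supset B_k$. A path from $0$ to $x$ contains a connection to $\partial B_k$ inside $B_k$, and a connection from $B_k$ to $x$ using no bond of $B_k$. These events are independent. Hence $\sum_{xy}P_p(B_k\leftrightarrow x\text{ in }W)\ge1/\pi(k)$ for $p\ge p_c$.

Now let $q(p)=P_p(B_k\not\leftrightarrow\partial B_j)$ with $j>k$. Condition on the set $W\supset B_k$ of sites of $B_j$ not joined to $\partial B_j$. The bonds inside $W$ remain unbiased, and $xy$ is pivotal whenever $B_k\leftrightarrow x$ in $W$. Russo's formula gives $-dq/dp\ge q/\pi(k)$. Integrating and letting $j\to\infty$ proves the second bound.

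The statement about faces follows from Eq. (11) with $W=B_k$ and symmetry. As in Ref. [12], reflection in a face of $B_j$ and the FKG inequality join two sites at axial distance $2j$ with probability at least $cj^{-4}$. Three such steps and at most three single bonds prove the last statement. ∎

Next, color each bond red with probability $p_c+\delta$ and, independently, blue with probability $\delta$. A bond is *colored* if it has at least one color. Its bounded conductance may be correlated with its own colors, but different bonds are independent.

Take a large integer $k\ge\delta^{-2/a}$ and put $N=k^{20}$. Call an event *rare* if its probability is at most $C\exp(-k^c)$. Using only paths in $B_{4N}$, let $K$ be the set of sites joined to $\partial B_{4N}$ by red paths. Let $K^+$ be the set joined to $K\cap B_{2N}$ by colored paths.

**Lemma 2.** *Outside a rare event, $K^+$ is connected by colored paths in $B_{4N}$, and a walker that starts at $0$ with jump rates $g_e$ does not reach $\partial B_N$ before $K^+$. The probability includes the randomness of the walk.*

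*Proof.* By Eq. (10), outside a rare event every $B_k(x)$ with $x\in B_{3N}$ meets $K$. Condition on such a $K$ and on the red marks of the bonds touching it. All other marks remain independent and unbiased.

To apply Lemma 1, resample the red marks touching $K$. Any resulting red path whose interior avoids $K$ is truly red, except for at most two end bonds. These are blue with probability at least $\delta^2\ge1/k$.

For connectedness we follow Benjamini and Tassion [13]. Divide $K$ into classes, initially its red clusters. Put $r_i=3N-ik^{19}$. At step $i=1,\dots,k$, reveal the shell $B_{r_{i-1}}\setminus B_{r_i}$ and merge the classes joined by colored paths in it. Let $U_i$ be the number of classes that then meet $B_{r_i}$.

Suppose that at least two classes meet $B_{r_i}$ before step $i$, and let $\mathcal C$ be one of them. Both $\mathcal C$ and $K\setminus\mathcal C$ meet every surface $\partial B_j$ in the shell. Such a surface is connected and lies within distance $k$ of $K$. It therefore contains a site $x$ for which $B_{k+1}(x)$ meets both sets.

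Spacing the radii $j$ by $5k$ gives $ck^{18}$ disjoint cubes $B_{2k+2}(x)$ in the shell. Each independently joins $\mathcal C$ to another class with probability at least $ck^{-13}$, so all fail with probability at most $e^{-ck^5}$. There are at most $(8N+1)^3$ classes. Hence, outside a rare event, $U_i\le\max(1,U_{i-1}/2)$ for all $i$. It follows that $U_k=1$.

For the walker, take $j=5k,10k,\dots$ up to $N-5k$, and let $y$ be its first position on $\partial B_j$. Its history depends only on bonds touching $B_{j-1}$. Place a cube $B_{2k}(w)$ outside $B_j$, so that a face site given by Lemma 1 is an outer neighbor of $y$. Since $B_k(w)$ meets $K$, Lemma 1 and FKG give a colored path from $y$ to $K$ through this cube with conditional probability at least $ck^{-15}$.

This trial uses only bonds in $B_{j+5k-1}$, so it does not bias the next one. A walker that reaches $\partial B_N$ before $K^+$ has failed $ck^{19}$ trials, which has probability at most $e^{-ck^4}$. ∎

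The central estimate shows that the dc plateau extends up to a frequency that is only polynomially small. Its variance step is in the spirit of Gloria and Otto [14]. Related bounds concern high-contrast continuum media [15] and high-dimensional percolation clusters [16]. Here the lattice is three-dimensional, and the weak conductances may have any distribution.

**Lemma 3.** *Let $m=1$, and let the $g_e\in[0,\Lambda]$ be independent and identically distributed, with $\Lambda\ge1$ and $P(g\ge e^{-3})\ge p_c+2\delta$. There is an absolute constant $C_0$ such that, with $s_0=(\delta/\Lambda)^{C_0}$,*
$$\sigma(0)\ge s_0,\qquad\sigma(s)-\sigma(0)\le Cs^{1/10}\quad(0<s\le s_0). \tag{12}$$

*Proof.* Choose the colors so that colored bonds have $g\ge e^{-3}$. Put
$$k=\lfloor s^{-1/2000}\rfloor,\qquad N=k^{20},\qquad R=\lceil s^{-2/5}\rceil.$$
For large $C_0$, Lemma 2 applies and $\sigma(s)\le\Lambda\le k$. The kernel $\Gamma=(H+s)^{-1}$ is nonnegative, with row sums $1/s$. Thus $|\varphi|\le\Lambda/s\le k^C$, and rare events contribute negligibly to all the averages below.

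Let $v(x)$ be the lexicographically first site of $B_k(x)$ in an infinite red cluster, or $x$ in the rare case that there is none. Outside a rare event, Lemma 2 and the Schwarz inequality along a path show that $\psi$ varies on $K^+$ by at most $Z$, where
$$Z^2=CN^3\sum_{e\subset B_{4N}}g_eV_e^2,\qquad\langle Z^2\rangle\le CN^6\sigma(s).$$
This bounds $\psi(v(\mathbf e_i))-\psi(v(0))$ for each unit vector $\mathbf e_i$. For $i=1$ that difference has mean one, by stationarity. With $f(x)=\varphi(v(x))$, we obtain
$$\sigma(s)\ge cN^{-6},\qquad\|f(\mathbf e_i)-f(0)\|\le N^4. \tag{13}$$

Let $X$ be the walker, $\tau$ its hitting time of $K^+\cup\partial B_N$, and $\zeta$ an independent exponential time of rate $s$. Since $(H+s)\psi=sx_1$,
$$\varphi(0)=\mathbf E[\psi(X_\tau);\tau<\zeta]+\mathbf E[X_\zeta\cdot\mathbf e_1;\zeta\le\tau].$$
The last term is at most $N$ in modulus. Outside a rare event, $|\psi(X_\tau)-f(0)|\le Z+k$ in the first term. Put $h(0)=\mathbf P(\tau<\zeta)$ and define $h(x)\in[0,1]$ by translation. Then $\|\varphi-hf\|\le N^4$.

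Let a bar denote the spatial mean over $B_R$. Equation (13) gives $\|\bar\varphi-\bar hf(0)\|\le CRN^4$. On infinite red clusters $h=1$. By Eq. (10), therefore, $\bar h\ge ck^{-3}\ge1/N$ outside a rare event. Consequently
$$\|\varphi\|\le\|f\|+N^4\le N\|\bar\varphi\|+CRN^5. \tag{14}$$

Averaging Eq. (1) shows that $\langle\bar\varphi\rangle=0$. Replace one conductance $g_e$ by an independent copy $\tilde g_e$. This changes $\bar\varphi$ by
$$\Delta_e=-(\tilde g_e-g_e)\,\tilde V_e\,\nabla_e\theta_0,\qquad\theta_x=\Gamma\mathbf 1_{B_R(x)}/|B_R|,$$
where $\tilde V_e$ is the new voltage. The Efron–Stein inequality [17] gives
$$\|\bar\varphi\|^2\le\sum_e\langle\Delta_e^2;\tilde g_e>g_e\rangle\le\Lambda\sum_e\langle\tilde g_e\tilde V_e^2(\nabla_e\theta_0)^2\rangle,$$
each term referring to the single bond $e$.

Translating $e$ to the origin turns the sum over bonds into a sum over directions and over the centers $x$ of $\theta_x$. At every site, $0\le\theta_x\le1/(s|B_R|)$ and $\sum_x\theta_x=1/s$. So $\sum_x(\nabla_e\theta_x)^2\le2/(s^2|B_R|)$ in every realization, and
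$$\|\bar\varphi\|^2\le\frac{2\Lambda\sigma(s)}{s^2|B_R|}\le\frac{N}{s^2R^3}.$$
Equation (14) now yields
$$s\frac{d\sigma}{ds}=s\|\varphi\|^2\le\frac{CN^3}{sR^3}+CsR^2N^{10}\le Cs^{1/10}.$$
Integration proves the second bound in Eq. (12). With Eq. (13), it gives $\sigma(0)\ge cs_0^{6/100}-Cs_0^{1/10}\ge s_0$. ∎

The actual conductances can be exponentially large in $b$, so Lemma 3 needs one more step. Write $g_e=g(u_e)$, with $u_e$ uniform and $g(u)$ nonincreasing. Call $g$ *admissible* if
$$g\le e^{Cb},\qquad g(p_c-1/b)\le e^3,\qquad g(p_c+2/b)\ge e^{-3}.$$
In terms of $t=b(u-p_c)$, the assumption on $\rho$ gives
$$\ln g=-t+O(|t|^{1+\alpha}/b^\alpha)\qquad(|t|\le cb). \tag{15}$$
Our networks are thus admissible, and so are their truncations $\min(g,\Lambda)$ for $\Lambda\ge1$.

**Lemma 4.** *For $m=1$ and admissible $g$,*
$$b^{-C}\le\sigma(0)\le\sigma(s)\le b^C(1+s), \tag{16}$$
$$\|J\|\le b^C(1+|z|)\qquad(z=s\text{ or }i\omega,\quad e^{-b}\le|z|\le e^b). \tag{17}$$
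*For every $A$ there is $A_1$ such that*
$$\sigma(b^{-A_1})-\sigma(0)\le b^{-A}. \tag{18}$$

*Proof.* The lower bound in Eq. (16) is Lemma 3 for $\min(g,1)$, with $\delta=1/b$.

Call bonds with $u\le p_c-1/b$ *core* bonds. By Eq. (10), the mean square radius of a core cluster is at most $b^C$. Take the trial potential $\psi$ equal, on each core cluster, to the mean of $x_1$ over that cluster. Core bonds then dissipate nothing, and all other bonds have $g\le e^3$. This proves the upper bound.

A core cluster is a finite resistor network. It is fed at each site $x$ by the current $I_x$ through the capacitor and the non-core bonds. Equations (2), (5) and (16) give
$$\|I\|^2\le C(1+|z|)|\sigma(z)|\le b^C(1+|z|)^2.$$
A unit current between two nodes sends at most a unit current through any resistor. By superposition, a core current is at most $\sum|I_x|$ over its cluster. Clusters of radius below $M=b^{4/a}$ therefore contribute at most $CM^3\|I\|$ to $\|J\|$. On non-core bonds $|J|^2\le e^3g|V|^2$.

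Larger clusters have probability at most $3e^{-cb^3}$, so it suffices to show that $|\varphi|\le e^{Cb}$ everywhere. For $z=s$ this follows from the row sums of $\Gamma$. For $z=i\omega$, put $Q=(12\sup g)^2+\omega^2$ and expand
$$(H+i\omega)^{-1}=\frac{H-i\omega}{Q}\sum_{j\ge0}\Big(1-\frac{H^2+\omega^2}{Q}\Big)^j.$$
The $j$th term has range $2j+1$ and operator norm at most $Q^{-1/2}(1-\omega^2/Q)^j$. The absolute row sums of the resolvent are therefore at most $e^{Cb}$. This proves Eq. (17).

Finally, let $\tilde g=\min(g,\Lambda)$. For $e^{-b}\le s\le1$, Eqs. (3) and (17) give
$$\sigma(s)-\tilde\sigma(s)=\langle(\Lambda^{-1}-g^{-1})J\tilde J;\,g>\Lambda\rangle\le b^C/\Lambda.$$
Choose $\Lambda=b^{C+A+1}$, apply Lemma 3 to $\tilde g$, and use $\tilde\sigma(0)\le\sigma(0)$. This gives Eq. (18). ∎

*Proof of Theorem 1.* We show that there is a constant $A_0$ with the following property. If $g$ is admissible, $\omega\le e^{\sqrt b}$, and $|\ln g+t|\le\eta\le1$ on the window $|t|\le A_0\ell$, then
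$$|\sigma(i\omega)-S_b(i\omega)|\le C(\eta+1/b)\,S_b'(\omega). \tag{19}$$
By Eqs. (5), (16) and (18), there is $\omega_*=b^{-A_1}$ such that, for $\omega\le\omega_*$, each spectrum is within $S_b(0)/b$ of its own dc value. After doubling $A_0$, the range $\omega<\omega_*$ thus follows from the case $\omega=\omega_*$.

Let $\omega\ge\omega_*$. Build the reference network $\tilde g=e^{-t}$ from the same $u_e$, and split Eq. (3) into three parts.

In the window, $|g-\tilde g|\le2\eta\sqrt{g\tilde g}$. Equation (2) shows that $\sigma'=\langle g|V|^2\rangle$, so this part is at most $2\eta\sqrt{\sigma'S_b'}$.

For $t>A_0\ell$, monotonicity gives $g,\tilde g\le e^{1-A_0\ell}$. Also $\|V\|\le1+4\|\varphi\|$ and $\|\varphi\|^2\le|\sigma|/\omega\le b^C/\omega_*$, and likewise for the reference network. This part is at most $e^{-A_0\ell}b^C/\omega_*$.

For $t<-A_0\ell$, both resistances are at most $e^{1-A_0\ell}$. Write $(g-\tilde g)V\tilde V=(1/\tilde g-1/g)J\tilde J$. By Eq. (17), this part is at most $e^{-A_0\ell}b^C(1+\omega)^2$.

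Since $S_b'\ge b^{-C}$, a large $A_0$ makes the last two parts together smaller than $S_b'/b$. Hence
$$|\sigma-S_b|\le2\eta\sqrt{\sigma'S_b'}+S_b'/b.$$
This implies first $\sigma'\le CS_b'$ and then Eq. (19). Equation (15) allows $\eta=C\epsilon$, which proves the first bound in Eq. (6).

By Eq. (4), the second derivative of $\ln\sigma'$ with respect to $\ln\omega$ is at most 8 in modulus, and the same holds for $\ln S_b'$. The two logarithms differ by $O(\epsilon)$ at all frequencies up to $\omega$. Taylor's formula with step $\sqrt\epsilon$ proves the bound on the slopes. ∎

*Proof of Theorem 3.* Equation (8) is Eq. (19) for $g=e^{-b_1(u-p_c)}$. The bounds on $S_b(0)$ and the upper bound in Eq. (7) follow from Eqs. (5) and (16).

For the lower bound, consider the event that a given bond along the field has $e^{-1}\omega\le g\le\omega$, while its ten adjacent bonds have $u>(1+p_c)/2$. Its probability is $c/b$. Subtracting Eq. (1) at the two ends of the bond gives
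$$(1+2g/i\omega)V=1+I/i\omega,$$
where $I$ is a signed sum of the ten adjacent currents. The average of $|I|^2$ restricted to this event is at most $Ce^{-cb}S_b'=o(1/b)$. The event therefore contributes at least $c\omega/b$ to $\langle g|V|^2\rangle$.

Equation (7) now gives $\omega_0\le b^C$, and the choice of $\omega_*$ gives $\omega_0\ge\omega_*$. ∎

*Proof of Theorem 2.* Let $\sigma_1,\varphi,\psi,V,\Gamma$ refer to equal chains, and $\sigma,\varphi^m$ to random lengths with the same barriers. We first show that $\sigma(s)/\sigma_1(s)\to1$ uniformly for $0\le s\le b^A$.

Using $\varphi$ as a trial field gives $\sigma(s)\le\sigma_1(s)$. Averaging $\varphi^m$ over the lengths lowers the dissipation, so $\sigma(s)\ge\sigma_1(0)$. By Lemma 4, only the range $b^{-A_1}\le s\le b^A$ remains.

We may assume that $m$ is bounded. Indeed, truncating $m$ lowers $\sigma$. Restoring the unit mean then raises it, by concavity in $s$, by a factor arbitrarily close to one. Also $m$ is bounded below, because $L\ge1$.

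Let $\varphi^\circ$ and $\Gamma^\circ$ be the solution and resolvent of the random-length network when $m_0$ is replaced by 1. Then
$$\varphi^m(0)=\varphi^\circ(0)-s(m_0-1)\Gamma^\circ_{00}\,\varphi^m(0),\qquad\Gamma^\circ_{00}\le C\Gamma_{00}.$$
Both $\varphi$ and $\varphi^\circ$ are independent of $m_0$. Equation (3) and the Schwarz inequality therefore give
$$\sigma_1-\sigma=s^2\langle(m_0-1)^2\Gamma^\circ_{00}\varphi\varphi^m\rangle\le C\sqrt{\sigma_1\Phi},\qquad\Phi=s\langle\varphi^2(s\Gamma_{00})^2\rangle. \tag{20}$$
We must show that $\Phi=o(\sigma_1)$.

Call a bond *strong* if $t<-\sqrt b$ and *weak* if $t>\sqrt b$. By Eq. (15), such bonds have $g\ge e^{\sqrt b/2}$ and $g\le e^{-\sqrt b/2}$, respectively. Let $D$ be the strong cluster of the origin, and fix an integer $M$.

The quantity $\Gamma_{00}\le1/s$ is the resistance from the origin to ground. If $|D|\ge M$, a unit current can be spread over $M$ sites through a tree of strong bonds. This shows that $s\Gamma_{00}\le2/M$ for large $b$. Such clusters contribute at most $4\sigma_1/M^2$ to $\Phi$.

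Next fix a connected set $W\ni0$ with $|W|<M$. Cut the bonds leaving $W$, and let $\psi^W$ be the resulting solution, so that $|\psi^W(0)|\le M$. Let $Y=\sum_e|V_e^W|$, summed over the cut bonds. It is independent of their conductances. Restoring these bonds changes the potential at any site $y$ by
$$-\sum_eg_e\nabla_e\Gamma(y,\cdot)\,V^W_e,\qquad|g_e\nabla_e\Gamma(y,\cdot)|\le\min(1,g_e/s).$$
The bound holds because $g\nabla\Gamma$ is the current due to a unit source and $0\le\Gamma\le1/s$. In particular, $|\varphi(0)|\le M+Y$ always.

With probability bounded below, all the cut bonds are weak. In that case $|\varphi(0)|\le M+o(1)Y$ and $\sum_e|V_e|\ge Y/2$. By independence, the latter inequality gives $\langle Y^2\rangle\le C_M(1+\|\varphi\|^2)$.

If $D=W$ and the cut bonds are not all weak, one of them has $|t|\le\sqrt b$. The existence of such a bond has probability $o(1)$ and is independent of $Y$. Summing over the finitely many $W$ and using $s\|\varphi\|^2\le\sigma_1$, we find
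$$\Phi\le[4/M^2+o(1)]\,\sigma_1+3M^2s. \tag{21}$$

To dispose of the last term, we show that $\sigma_1/s\ge\|\varphi\|^2\to\infty$. Fix $M_1$. In an average restricted to $|D|<M_1$, translation invariance allows $\varphi(0)^2$ to be replaced by the mean of $\varphi^2$ over $D$. Hence
$$\|\varphi\|^2\ge\big\langle\tfrac12\mathrm{Var}_D\,x_1-\mathrm{Var}_D\,\psi;\ |D|<M_1\big\rangle.$$
The second term is at most $C_{M_1}e^{-\sqrt b/2}\sigma_1\to0$. By cubic symmetry, the first is proportional to the mean square radius of gyration. It is thus at least $c\langle|D|^{2/3};2\le|D|<M_1\rangle$, which tends to its value at $p_c$.

Critical clusters are finite by Eq. (9), and they satisfy $\langle1-e^{-\gamma|D|}\rangle\ge c\sqrt\gamma$ for small $\gamma$ [18]. Since $1-e^{-y}\le y^{2/3}$, their moment of order $2/3$ is infinite. Letting $M_1\to\infty$ proves the divergence. As $M$ is arbitrary, Eqs. (20) and (21) give $\sigma(s)/\sigma_1(s)\to1$ uniformly.

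It remains to pass to imaginary $z$. By Eq. (4), $F_b(w)=\ln[\sigma(e^w)/\sigma_1(e^w)]$ is analytic for $|\mathrm{Im}\,w|<\pi$, with $|\mathrm{Im}\,F_b|\le\pi$. For any real $w_b\le A\ln b$, the functions $F_b(w_b+w)$ tend to zero on $[-1,0]$. They form a normal family, so by Vitali's theorem they also tend to zero at $w=i\pi/2$. Theorem 1 completes the proof. ∎

The results have definite limits. They concern strong disorder, and the constants are not optimized. The condition on $\rho$ is slightly stronger than the mere continuity proposed in Ref. [5]. Theorem 2 concerns the complex conductivity. It controls the real part wherever $|S_b|/S_b'$ stays bounded, which includes any fixed number of decades of $|\sigma|$ above the plateau. We obtain no closed form for $S_b$, and we do not prove that its rescaled shape has a limit as $b\to\infty$.

The gains over the path-length model [2] and the numerical and effective-medium treatments [3–6] are the following:

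(i) The universality is *quantitative*. A network enters only through three numbers, $E_c$, $\rho(E_c)$ and $\langle L\rangle$, and the width of the length distribution drops out. No rescaling is fitted, so even the dc prefactor is common to all networks.

(ii) The collapse has an *error bound*. For equal chains and smooth $\rho$, the relative error in $\sigma'$ is $O(\ln^2b/b)$ from zero frequency to beyond the onset. It still vanishes for $\ln\omega=o(\sqrt b)$. The whole function $n(\omega)$ is shared by all such networks.

(iii) *Time-temperature superposition* follows from Eq. (8). A change $\Delta\beta=o(\beta/\ln\beta)$ leaves the reduced spectrum asymptotically unchanged for $\omega\le b^A$. Meanwhile the physical dc conductivity changes by the factor $e^{-E_c\Delta\beta}$, which can span arbitrarily many decades. The dc conductivity and the onset frequency have the same activation energy $E_c$.

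(iv) There is *no fractional power law* for the whole dispersive region. By Eq. (7), the mean slope between $\omega_0$ and $\omega$ is $1+O(\ln b/\ln\omega)$ for $\ln b\ll\ln\omega\le\sqrt b$. This confirms the objection of Ref. [2] to a common fractional exponent.

&nbsp;

[1] A. K. Jonscher, Nature **267**, 673 (1977).

[2] A. N. Papathanassiou, I. Sakellis and J. Grammatikakis, Appl. Phys. Lett. **91**, 122911 (2007).

[3] J. C. Dyre and T. B. Schrøder, Rev. Mod. Phys. **72**, 873 (2000).

[4] T. B. Schrøder and J. C. Dyre, Phys. Rev. Lett. **101**, 025901 (2008).

[5] T. B. Schrøder, J. C. Dyre and C. Scalliet, arXiv:2603.09027.

[6] S. Lohmann, Q. E. Fischer, J. Leiber and P. Maass, arXiv:2601.07731.

[7] V. Ambegaokar, B. I. Halperin and J. S. Langer, Phys. Rev. B **4**, 2612 (1971). For scaling arguments on the dc prefactor see S. Tyč and B. I. Halperin, Phys. Rev. B **39**, 877 (1989), and P. Le Doussal, Phys. Rev. B **39**, 881 (1989).

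[8] A. Faggionato, arXiv:2301.06318.

[9] Y. Feng, *Polynomial decay of the one-arm probability for critical percolation in dimensions three and higher*, arXiv:2612.24674. A preprint of Demin claiming the same bound is discussed there.

[10] G. Grimmett, *Percolation*, 2nd ed. (Springer, Berlin, 1999).

[11] H. Duminil-Copin and V. Tassion, Enseign. Math. **62**, 199 (2016).

[12] R. Cerf, Ann. Probab. **43**, 2458 (2015).

[13] I. Benjamini and V. Tassion, Ann. Inst. H. Poincaré Probab. Statist. **53**, 997 (2017).

[14] A. Gloria and F. Otto, Ann. Probab. **39**, 779 (2011).

[15] S. Armstrong, T. Kuusi and A. Loher, arXiv:2609.27647.

[16] C. Gu, T. Hutchcroft and X. Li, arXiv:2611.30115.

[17] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013), Theorem 3.1.

[18] M. Aizenman and D. J. Barsky, Commun. Math. Phys. **108**, 489 (1987).
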